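\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\lsm}{\lesssim}

\begin{document}

\title[3D cubic NLS]{A short proof of scattering for the 3D defocusing cubic
Schr\"odinger equation with data in $\dot H^{1/2}\cap\dot W^{s,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen and Wu proved that solutions of the 3D defocusing cubic Schr\"odinger
equation with data in $\dot H^{1/2}\cap\dot W^{s,1}$, $12/13<s\le1$, are global
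and scatter. We give a short proof, valid for $9/10<s\le 1$. We subtract one
free wave from the solution and bound a family of truncated energies by a
downward induction on the frequency. Neither bilinear restriction theory nor
concentration compactness is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the defocusing cubic Schr\"odinger equation
\begin{equation}\label{eq:nls}
i\partial_tu+\Delta u=F(u):=|u|^2u,\qquad u(0)=u_0,
\end{equation}
on $\R\times\R^3$. Its flow preserves the mass $\norm{u}_{L^2}^2$ and the energy
$\frac12\norm{\nabla u}_{L^2}^2+\frac14\norm{u}_{L^4}^4$. The symmetry
\begin{equation}\label{eq:scaling}
u(t,x)\mapsto\lambda u(\lambda^2t,\lambda x)
\end{equation}
makes $\dot H^{1/2}$ the critical Sobolev space.

The local theory in $\dot H^{1/2}$ is due to Cazenave and Weissler \cite{CW},
and scattering in $H^1$ to Ginibre and Velo \cite{GV}. Bourgain \cite{Bou3D}
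constructed global solutions in $H^\sigma$ for $\sigma>11/13$. Colliander, Keel,
Staffilani, Takaoka and Tao \cite{CKSTT} combined their $I$-method with the
interaction Morawetz inequality and obtained scattering for $\sigma>4/5$. After
improvements in \cite{Dod09,Su}, Su and Zhao \cite{SZ} recently reached every
$\sigma>1/2$. At the critical regularity, Kenig and Merle \cite{KM} showed that a
solution scatters if it stays bounded in $\dot H^{1/2}$. Dodson \cite{Dod20}
proved global existence for data in $\dot W^{11/7,7/6}$. Shen and Wu \cite{SW}
proved global existence and scattering for data in
$\dot H^{1/2}\cap\dot W^{s,1}$ with $12/13<s\le1$. Such data need not lie in any
$H^\sigma$ with $\sigma>1/2$, so they are not covered by \cite{SZ}.

Our aim is a simpler proof of the theorem of Shen and Wu. It gives a slightly
larger range of $s$ at no extra cost.

\begin{thm}\label{thm:main}
Let $9/10<s\le1$ and $u_0\in\dot H^{1/2}(\R^3)\cap\dot W^{s,1}(\R^3)$. Then the
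solution of \eqref{eq:nls} is global, and there are $u_\pm\in H^{1/2}$ such that
\[
\lim_{t\to\pm\infty}\norm{u(t)-e^{it\Delta}u_\pm}_{H^{1/2}}=0 .
\]
\end{thm}

\begin{rem}
We compare the two proofs.
\begin{enumerate}
\item In \cite{SW} one subtracts from $u$ the solution of an auxiliary nonlinear
equation with a time cutoff, and shows that the remainder lies in $H^1$. That
proof uses Candy's multi-scale bilinear restriction theorem \cite{Can} and
non-admissible inhomogeneous Strichartz estimates, and it concludes with the
theorem of Kenig and Merle. None of these steps or tools appears here.
\item Apart from basic harmonic analysis, we quote only the local theory, the
dispersive and Strichartz estimates, the classical $L^2_{t,x}$ bilinear
estimate, and the interaction Morawetz inequality.
\item It is conjectured in \cite{SW} that $u_0\in\dot H^{1/2}\cap L^1$ is
enough. Our argument does not reach this case.
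\end{enumerate}
\end{rem}

The idea is as follows. After rescaling, let $v$ be the free wave that agrees
with $u$ at time $1/2$, and let $w=u-v$. For $t\ge1$, the wave $v$ has $s$
derivatives in $L^2_tL^\infty_x$ and $w$ has $s$ derivatives in $L^2_x$, both in
the Besov sense. We do not try to give $w$ a full derivative. We work instead
with the energies
\begin{equation}\label{eq:energy}
\E_N(t):=\frac12\norm{\nabla P_{\le N}w(t)}_{L^2}^2
+\frac14\norm{P_{\le N}u(t)}_{L^4}^4,
\end{equation}
which are always finite. Fix $\theta$ with $4(1-s)<\theta<2/5$. On a compact
interval of existence, $\E_N\le N^\theta$ for all large $N$. We show that this
bound passes from the frequencies above $N$ to $N$ itself, as long as $N$ exceeds
a threshold that does not depend on the interval. The bounds above the threshold
then control $\norm{u}_{L^8_tL^4_x}$, which gives scattering.

Several ingredients come from earlier work. The treatment of the initial time
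layer, where the early part of the Duhamel integral is estimated by dispersion
and the late part is absorbed, follows ideas in \cite{BDSW,Dod20,SW}. The use of
the Morawetz bound to pay for missing derivatives of $v$ is from \cite{SW}. The
energy estimate is a form of the $I$-method of \cite{CKSTT}. The closest work is
that of Camps \cite{Cam} on random radial data, which uses \eqref{eq:energy}
with the $I$-operator in place of $P_{\le N}$. Su and Zhao \cite{SZ} bound the
energy increment by $L^2_{t,x}$ norms of translated products, as we do in
Lemma~\ref{lem:flux}. They also use an induction on frequency, applied to those
norms. Our contribution is the arrangement of these ideas into a short argument.

\medskip
\textbf{Organization of the paper.} Section~2 collects the standard tools and
sets up the decomposition. Section~3 treats the initial time layer. Section~4
contains the energy estimate and the proof of Theorem~\ref{thm:main}.

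\section{Preliminary}

\subsection{Notations}\

$\bullet$ The letter $K$ ranges over $2^\Z\cup\{0\}$, and $L,M,N,R$ range over
$\{1,2,4,\dots\}$.

$\bullet$ Fix a smooth radial $\chi:\R^3\to[0,1]$ with $\chi=1$ on $|\xi|\le1$
and $\chi=0$ on $|\xi|\ge2$. Let $P_{\le K}$ be the Fourier multiplier with
symbol $\chi(\xi/K)$, with $P_{\le0}=0$, and let $P_{>K}=1-P_{\le K}$. These
operators are convolutions with measures of uniformly bounded mass. We write
$f_{\le K}=P_{\le K}f$ and $f_{>K}=P_{>K}f$. We also set $f_1=f_{\le1}$, and
$f_L=f_{\le L}-f_{\le L/2}$ for $L\ge2$.

$\bullet$ $\ip{f,g}=\operatorname{Re}\int f\bar g\,dx$, and $\tau_y$ is spatial
translation by $y\in\R^3$.

$\bullet$ $L^q_tL^r_x(I)$ means $L^q_tL^r_x(I\times\R^3)$. A pair $(q,r)$ is
admissible if $2\le q\le\infty$ and $\frac2q+\frac3r=\frac32$. For $I=[t_0,t_1]$,
\[
\norm{f}_{S(I)}:=\norm{f(t_0)}_{L^2}
+\norm{(i\partial_t+\Delta)f}_{L^{8/5}_tL^{4/3}_x(I)}.
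\]

$\bullet$ Implicit constants may depend on $u_0$, $s$ and $\theta$. They do not
depend on frequencies or time intervals unless a subscript says so.

\subsection{Useful lemmas}

We use Bernstein's inequality and the dispersive estimate
$\norm{e^{it\Delta}\phi}_{L^\infty}\lsm|t|^{-3/2}\norm{\phi}_{L^1}$ freely. The
four lemmas below are standard.

\begin{lem}[Strichartz estimate, \cite{KT}]\label{lem:str}
If $(q,r)$ is admissible, then $\norm{f}_{L^q_tL^r_x(I)}\lsm\norm{f}_{S(I)}$.
\end{lem}

\begin{lem}[Bilinear estimate, \cite{Bou2D,Vis}]\label{lem:bil}
Suppose that for $t\in I$, $\hat f(t)$ is supported in $|\xi|\le2L$ and
$\hat g(t)$ in $|\xi|\ge K$. Then
\[
\norm{fg}_{L^2_{t,x}(I)}\lsm L(L+K)^{-1/2}\norm{f}_{S(I)}\norm{g}_{S(I)}.
\]
\end{lem}

\begin{proof}
If $K\le32L$, place $f$ in $L^8_tL^4_x$ and $g$ in $L^{8/3}_tL^4_x$, and use
Bernstein's inequality and Lemma~\ref{lem:str}. Let $K>32L$. Two free waves of
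unit mass, at frequencies $|\xi|\sim K_1$ and $|\xi|\sim K_2\ge K_1$, have a
product of $L^2_{t,x}$ norm $O(K_1K_2^{-1/2})$ \cite[Theorem~4.18]{KV}. Summing
two geometric series gives
\[
\norm{(e^{it\Delta}P_{\le2L}\phi)(e^{it\Delta}P_{>K/2}\psi)}_{L^2_{t,x}}
\lsm LK^{-1/2}\norm{\phi}_{L^2}\norm{\psi}_{L^2}.
\]
We pass to $S(I)$ as in \cite[Lemma~2.5]{Vis}. Let $Q$ be either projection, and
let $m(t,x)$ satisfy
$\norm{m\,e^{it\Delta}Q\phi}_{L^2_{t,x}(I)}\le A\norm{\phi}_{L^2}$ for all $\phi$.
By the dual Strichartz estimate,
$H\mapsto m\int_Ie^{i(t-t')\Delta}QH(t')\,dt'$ maps $L^{8/5}_tL^{4/3}_x$ to
$L^2_{t,x}$ with norm $O(A)$. Since $8/5<2$, the Christ--Kiselev lemma \cite{CK}
gives the same bound for the integral over $t'<t$. Thus
$\norm{m\,Qz}_{L^2_{t,x}(I)}\lsm A\norm{z}_{S(I)}$ by Duhamel's formula. Apply
this to $f=P_{\le2L}f$ and then to $g=P_{>K/2}g$.
\end{proof}

\begin{lem}[Local theory, \cite{CW}]\label{lem:local}
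For $u_0\in H^{1/2}$, equation \eqref{eq:nls} has a unique maximal solution
$u\in C([0,T_+);H^{1/2})$ with $\ip{\nabla}^{1/2}u\in L^q_tL^r_x([0,T])$ for all
admissible $(q,r)$ and all $T<T_+$. Its mass is conserved. If
$u\in L^8_tL^4_x([0,T_+))$, then $T_+=\infty$ and $e^{-it\Delta}u(t)$ converges in
$H^{1/2}$ as $t\to\infty$.
\end{lem}

The continuation criterion is more often stated with $L^5_{t,x}$, as in
\cite[Section~1]{Dod20}. To obtain the form above, split $[0,T_+)$ into finitely
many intervals on which $\norm{u}_{L^8_tL^4_x}$ is small. On each, use
Lemma~\ref{lem:str} and the fractional Leibniz rule
\[
\norm{\ip{\nabla}^{1/2}F(u)}_{L^{8/5}_tL^{4/3}_x}
\lsm\norm{u}_{L^8_tL^4_x}^2\norm{\ip{\nabla}^{1/2}u}_{L^{8/3}_tL^4_x}.
\]
It follows that the left side is finite on $[0,T_+)$. Hence $u\in L^5_{t,x}$, and
the Duhamel integral converges in $H^{1/2}$. Note also that on compact
subintervals of $[0,T_+)$ we always have $u\in L^8_tL^4_x$, by Sobolev embedding,
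and therefore $F(u)\in L^{8/5}_tL^{4/3}_x$.

\begin{lem}[Interaction Morawetz inequality, \cite{CKSTT}]\label{lem:mor}
For $u$ as in Lemma~\ref{lem:local} and any compact interval $I\subset[0,T_+)$,
\[
\norm{u}_{L^4_{t,x}(I)}^4\lsm\norm{u_0}_{L^2}^2\,
\norm{u}_{L^\infty_t\dot H^{1/2}_x(I)}^2 .
\]
\end{lem}

\subsection{Rescaling}

Let $u_0$ be as in Theorem~\ref{thm:main}. The embedding
$\dot W^{s,1}\subset\dot B^s_{1,\infty}$ says that
$\norm{(P_{\le K}-P_{\le K/2})u_0}_{L^1}\lsm K^{-s}$ for $K>0$. In particular,
$\norm{P_{\le1}u_0}_{L^2}\lsm\sum_{0<K\le1}K^{3/2-s}<\infty$. Hence
\begin{equation}\label{eq:data}
u_0\in H^{1/2},\qquad \norm{P_{>K}u_0}_{L^1}\lsm K^{-s}\quad\text{for }K\ge1.
\end{equation}
We use nothing else about $u_0$. So we may decrease $s$ and assume $9/10<s<1$.
We fix $\theta$ with
\begin{equation}\label{eq:theta}
4(1-s)<\theta<\tfrac25 .
\end{equation}
By the symmetry $u(t)\mapsto\bar u(-t)$, it suffices to treat $t\ge0$.

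Let $\eta>0$ be the absolute constant chosen in \eqref{eq:step} below. For dyadic
$\lambda<1$, the scaling \eqref{eq:scaling} preserves the $L^8_tL^4_x$ norm and
property \eqref{eq:data}. Taking $\lambda$ small, we may assume that
\begin{equation}\label{eq:small}
T_+>1,\qquad\norm{u}_{L^8_tL^4_x([0,1])}\le\eta .
\end{equation}

\subsection{Decomposition of the solution}

Consider a splitting $u=v+w$, where for now $v=e^{it\Delta}\phi$ is any free wave
with $\phi\in L^2$. Put $l=u_{\le K/16}$. The Fourier support of $F(l)$ lies in
$|\xi|\le3K/8$, so
\begin{equation}\label{eq:prod}
\begin{gathered}
P_{>K}F(u)=P_{>K}\big(F(u)-F(l)\big),\\
|F(u)-F(l)|\lsm(|u|^2+|l|^2)\,|u_{>K/16}|.
\end{gathered}
\end{equation}
By H\"older's inequality, on any time interval and with an absolute constant,
\begin{align*}
\norm{P_{>K}F(u)}_{L^{8/5}_tL^{4/3}_x}
&\lsm\norm{u}_{L^8_tL^4_x}\norm{u}_{L^\infty_tL^2_x}
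\norm{v_{>K/16}}_{L^2_tL^\infty_x}\\
&\quad+\norm{u}_{L^8_tL^4_x}^2\norm{w_{>K/16}}_{L^{8/3}_tL^4_x}.
\end{align*}
By Lemma~\ref{lem:str}, there is thus an absolute constant $\eta>0$ such that
\begin{equation}\label{eq:step}
\norm{P_{>K}F(u)}_{L^{8/5}_tL^{4/3}_x(I)}
\le C\norm{v_{>K/16}}_{L^2_tL^\infty_x(I)}+\tfrac1{64}\norm{w_{>K/16}}_{S(I')}
\end{equation}
for all compact intervals $I\subset I'\subset[0,T_+)$ with
$\norm{u}_{L^8_tL^4_x(I)}\le\eta$.

Call a positive function $a(K)$ an \emph{envelope} if $a(K/16)\le16a(K)$ for all
$K$. For example, $(1+K)^{-\sigma}$ is an envelope for $0\le\sigma\le1$. If $a$ is
an envelope and $X\ge0$ is bounded, then iteration shows that
\begin{equation}\label{eq:iter}
X(K)\le Ca(K)+\tfrac1{32}X(K/16)\ \text{ for all }K
\quad\Longrightarrow\quad X\le2Ca .
\end{equation}

\begin{lem}[Persistence of regularity]\label{lem:pers}
Let $I=[t_0,t_1]\subset[0,T_+)$ with $\norm{u}_{L^8_tL^4_x(I)}\le\eta$, and let
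$a$ be an envelope. If
\[
\norm{w_{>K}(t_0)}_{L^2}+\norm{v_{>K}}_{L^2_tL^\infty_x(I)}\lsm a(K)
\]
for all $K$, then $\norm{w_{>K}}_{S(I)}\lsm a(K)$ for all $K$.
\end{lem}

\begin{proof}
We have $(i\partial_t+\Delta)w=F(u)$. Apply \eqref{eq:step} with $I'=I$, and then
\eqref{eq:iter} with $X(K)=\norm{w_{>K}}_{S(I)}$.
\end{proof}

\section{Subcritical estimates of \texorpdfstring{$v$ and $w$}{v and w}}

From now on,
\[
v(t):=e^{i(t-1/2)\Delta}u(1/2),\qquad w:=u-v.
\]

\begin{prop}\label{prop:v}
For all $K$ and all $1\le T<T_+$,
\begin{gather}
\norm{v_{>K}}_{L^2_tL^\infty_x([1,\infty))}\lsm(1+K)^{-s},\qquad
\sup_{t\ge1}\norm{v(t)}_{H^{1/2}\cap L^4}\lsm1,\label{eq:v}\\
\sup_{1\le t\le T}\norm{w_{>K}(t)}_{L^2}\lsm_T(1+K)^{-s}.\label{eq:w}
\end{gather}
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:L1}
\norm{P_{>K}F(u)}_{L^1_{t,x}([0,1])}\lsm K^{-s}\qquad\text{for }K\ge1.
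\end{equation}
Since $u\in C([0,1];L^3)$, we may assume $K\ge16$. Lemma~\ref{lem:pers}, applied
with the zero free wave, gives $\norm{u_{>K}}_{S([0,1])}\lsm(1+K)^{-1/2}$ for all
$K$. Put $h=u_{>K/16}$. By \eqref{eq:prod} and Lemmas~\ref{lem:str} and
\ref{lem:bil}, the left side of \eqref{eq:L1} is at most a constant times
\begin{align*}
&\norm{h}_{L^4_tL^3_x([0,1])}^3
+\sum_{L\le M\le K/16}\norm{hu_L}_{L^2_{t,x}([0,1])}
\norm{u_M}_{L^\infty_tL^2_x([0,1])}\\
&\qquad\lsm K^{-3/2}+K^{-1}\sum_{L\le M\le K/16}(L/M)^{1/2}\lsm K^{-1}\log K .
\end{align*}
This proves \eqref{eq:L1}, because $s<1$.

For $0<\delta\le1/2$, let $w^\delta=u-v^\delta$, where
\[
v^\delta(t):=e^{i(t-\delta)\Delta}u(\delta)
=e^{it\Delta}u_0-i\int_0^\delta e^{i(t-t')\Delta}F(u(t'))\,dt'.
\]
The dispersive estimate, \eqref{eq:data} and \eqref{eq:L1} give
\[
\norm{v^\delta_{>K}(t)}_{L^\infty}\lsm(t-\delta)^{-3/2}K^{-s}
\qquad\text{for }K\ge1,\ t>\delta .
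\]
By the Bernstein and Strichartz estimates, $v^\delta_{\le1}$ is bounded in
$L^2_tL^\infty_x\cap L^\infty_{t,x}$. Hence, for all $K$ and uniformly in $\delta$,
\begin{equation}\label{eq:vdelta}
\norm{v^\delta_{>K}}_{L^2_tL^\infty_x([2\delta,\infty))}\lsm\delta^{-1}(1+K)^{-s}.
\end{equation}
Taking $\delta=1/2$ gives the first bound in \eqref{eq:v}. We also see that
$v(t)$ is bounded in $L^\infty$ for $t\ge1$. Its $H^{1/2}$ norm is constant, so
the second bound follows.

Finally, consider the bounded function
\[
X(K):=\sup_{0<\delta\le1/2}\delta\,\norm{w^\delta_{>K}}_{S([\delta,1])}
=\sup_{0<\delta\le1/2}\delta\,\norm{P_{>K}F(u)}_{L^{8/5}_tL^{4/3}_x([\delta,1])},
\]
where the equality holds because $w^\delta(\delta)=0$. Apply \eqref{eq:step} to
the splitting $u=v^{\delta/2}+w^{\delta/2}$, with $I=[\delta,1]$ and
$I'=[\delta/2,1]$. By \eqref{eq:vdelta},
\[
X(K)\le C(1+K)^{-s}+\tfrac1{32}X(K/16).
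\]
So \eqref{eq:iter} gives $\norm{w_{>K}(1)}_{L^2}\lsm X(K)\lsm(1+K)^{-s}$. To
obtain \eqref{eq:w}, split $[1,T]$ into finitely many intervals on which
$\norm{u}_{L^8_tL^4_x}\le\eta$, and apply Lemma~\ref{lem:pers} on each in turn.
\end{proof}

\section{Energy estimate}

Fix $1<T<T_+$. Space-time norms in this section are taken over $[1,T]$ unless
another interval is shown. Recall the energies $\E_N$ from \eqref{eq:energy}.
Since $3/4<s<1$, estimate \eqref{eq:w} gives
$\norm{\nabla w_{\le N}}_{L^\infty_tL^2_x}\lsm_TN^{1-s}$ and
$\norm{w}_{L^\infty_tL^4_x}\lsm_T\sum_LL^{3/4-s}\lsm1$. With \eqref{eq:v}, we get
\begin{equation}\label{eq:base}
\E_N(1)\lsm N^{2-2s},\qquad\sup_{[1,T]}\E_N\lsm_TN^{2-2s}.
\end{equation}
We need a bound that does not depend on $T$.

Write $P=P_{\le N}$, $U=Pu$, $V=Pv$, $W=Pw$ and $G=F(U)-PF(u)$. Since
$F(u)\in C_tL^1_x$, the functions $U,V,W$ are $C^1$ in time with values in every
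$H^k$. From $-\Delta W=iW_t-PF(u)$ and $W_t=U_t-i\Delta V$, we obtain
\begin{equation}\label{eq:identity}
\frac{d}{dt}\E_N=\ip{-\Delta W,W_t}+\ip{F(U),U_t}
=\ip{G,U_t}+\ip{F(u),i\Delta P^2v}.
\end{equation}
The first term on the right is controlled by the single quantity
\[
B_N:=\sup_{y\in\R^3}\norm{u_{>N/16}\,\tau_yu}_{L^2_{t,x}}.
\]

\begin{lem}\label{lem:flux}
For every $N$,
\[
\int_1^T|\ip{G,U_t}|\,dt\lsm\big(N^2+N^{3/2}\norm{u}_{L^\infty_tL^4_x}^2\big)B_N^2 .
\]
\end{lem}

\begin{proof}
Since $U_t=i\Delta U-iF(U)+iG$, we have
\[
\ip{G,U_t}=\ip{G,i\Delta U}-\ip{G,iF(U)}.
\]
These two expressions are $n$-linear in $u$ and $\bar u$, with $n=4$ and $n=6$.
In each entry write $u=l+h$, where $l=u_{\le N/16}$, and expand.

Terms with at most one $h$ vanish. Indeed, such a term is an integral over
$\xi_1-\xi_2+\dots-\xi_n=0$ whose integrand contains the symbol of $G$,
\[
\chi(\xi_1/N)\chi(\xi_2/N)\chi(\xi_3/N)-\chi\big((\xi_1-\xi_2+\xi_3)/N\big).
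\]
At least $n-1$ of the frequencies have size at most $N/8$. So the last one has
size at most $5N/8$, and $|\xi_1-\xi_2+\xi_3|\le7N/8$. The symbol is therefore
zero.

In the other terms we estimate the two halves of $G$ separately. Note that
$Pl=l$. Write the operator $P$ in front of $F(u)$, and the operator $\Delta P$, as
convolutions. Each term becomes a superposition of integrals of $n$ factors, each
a translate of $l$, $h$ or $Ph$, or of a conjugate. The total weight is $O(N^2)$
if $n=4$ and $O(1)$ if $n=6$. At least two factors are \emph{high}, meaning that
they come from $h$ or $Ph$. By Minkowski's inequality, the product of a high
factor and any other factor has $L^2_{t,x}$ norm $O(B_N)$. The case $n=4$ now
follows from the Cauchy--Schwarz inequality.

If $n=6$, we first place two factors in $L^\infty_{t,x}$. We take two copies of
$l$ if there are two, and otherwise any two factors from the second argument
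$F(U)$. Each is $O(N^{3/4}\norm{u}_{L^\infty_tL^4_x})$ by Bernstein's inequality.
In both cases at least two of the remaining four factors are high, so these four
contribute $O(B_N^2)$ as before.
\end{proof}

The next proposition is the induction step.

\begin{prop}\label{prop:step}
There is $\varepsilon=\varepsilon(s,\theta)>0$ with the following property. If
\begin{equation}\label{eq:hyp}
\sup_{[1,T]}\E_M\le M^\theta\qquad\text{for all }M\ge2N,
\end{equation}
then, with constants independent of $T$ and $N$,
\begin{equation}\label{eq:concl}
\norm{u}_{L^8_tL^4_x}^8\lsm N^{3\theta/2},\qquad
\sup_{[1,T]}\E_N\lsm N^{\theta-\varepsilon}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: space-time bounds.} Define the envelope
\[
a(K):=(1+K)^{-1}(K+N)^{\theta/2}.
\]
Mass conservation gives $\norm{w}_{L^\infty_tL^2_x}\lsm1$. For $L\ge2$,
\eqref{eq:hyp} with $M=2\max(L,N)$ gives $\norm{w_L}_{L^\infty_tL^2_x}\lsm a(L)$.
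We sum over $L$, and use \eqref{eq:v} and $1-s<\theta/2$, to get
\begin{equation}\label{eq:env}
\norm{w_{>K}}_{L^\infty_tL^2_x}+\norm{v_{>K}}_{L^2_tL^\infty_x}\lsm a(K)
\qquad\text{for all }K.
\end{equation}
At each $t\in[1,T]$, we have
$\norm{w_{>2N}}_{\dot H^{1/2}\cap L^4}\lsm\sum_{L>2N}L^{3/4}a(L)\lsm1$. So
\eqref{eq:v} and \eqref{eq:hyp} give
\begin{align*}
\norm{u}_{\dot H^{1/2}}^2&\lsm1+\norm{w}_{L^2}\norm{\nabla w_{\le2N}}_{L^2}
\lsm N^{\theta/2},\\
\norm{u}_{L^4}^4&\lsm1+\norm{u_{\le2N}}_{L^4}^4\lsm N^\theta .
\end{align*}
By Lemma~\ref{lem:mor},
\begin{equation}\label{eq:L4}
\norm{u}_{L^4_{t,x}}^4\lsm N^{\theta/2},\qquad
\norm{u}_{L^8_tL^4_x}^8\le\norm{u}_{L^\infty_tL^4_x}^4\norm{u}_{L^4_{t,x}}^4
\lsm N^{3\theta/2}.
\end{equation}
This proves the first claim.

\emph{Step 2: the second term in \eqref{eq:identity}.} By \eqref{eq:prod},
\eqref{eq:env} and \eqref{eq:L4},
\begin{align*}
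\norm{P_{>K}F(u)}_{L^2_tL^1_x}
&\lsm\norm{u}_{L^4_{t,x}}^2\norm{w_{>K/16}}_{L^\infty_tL^2_x}
+\norm{u}_{L^\infty_tL^2_x}^2\norm{v_{>K/16}}_{L^2_tL^\infty_x}\\
&\lsm N^{\theta/4}a(K).
\end{align*}
We have $P^2v=\sum_{L\le2N}P^2v_L$, and
$\norm{\Delta P^2v_L}_{L^2_tL^\infty_x}\lsm L^{2-s}$ by \eqref{eq:v}. In the
pairing with $\Delta P^2v_L$ we may replace $F(u)$ by $P_{>K}F(u)$, where $K=L/4$
if $L\ge2$ and $K=0$ if $L=1$. Therefore
\begin{equation}\label{eq:cross}
\int_1^T|\ip{F(u),i\Delta P^2v}|\,dt
\lsm N^{\theta/4}\sum_{L\le2N}L^{2-s}a(L)\lsm N^{3\theta/4+1-s}.
\end{equation}

\emph{Step 3: the first term in \eqref{eq:identity}.} Let $g=w_{>N/16}$, choose
$R\sim N^{\theta/2}$, and write
\begin{equation}\label{eq:split}
u_{>N/16}\,\tau_yu=v_{>N/16}\,\tau_yu+g\,\tau_yv_{>R}+g\,\tau_y(v_{\le R}+w).
\end{equation}
In the first two products, place the piece of $v$ in $L^2_tL^\infty_x$ and the
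other factor in $L^\infty_tL^2_x$. By \eqref{eq:v} and \eqref{eq:env}, their
$L^2_{t,x}$ norms are $O(N^{-s})$ and $O(N^{\theta/2-1}R^{-s})$.

For the third product, use \eqref{eq:L4} to split $[1,T]$ into
$O(N^{3\theta/2})$ intervals $I$ with $\norm{u}_{L^8_tL^4_x(I)}\le\eta$. On each
of them, \eqref{eq:env} and Lemma~\ref{lem:pers} give
$\norm{g}_{S(I)}\lsm N^{\theta/2-1}$ and $\norm{w_L}_{S(I)}\lsm a(L)$. Also
$\norm{v_{\le R}}_{S(I)}\lsm1$. Hence, by Lemma~\ref{lem:bil},
\begin{align*}
\norm{g\,\tau_y(v_{\le R}+w)}_{L^2_{t,x}(I)}
&\lsm N^{\theta/2-1}\Big(RN^{-1/2}+\sum_L(L+N)^{(\theta-1)/2}\Big)\\
&\lsm N^{\theta-3/2}\log(2N).
\end{align*}
We square this and sum over the intervals. Since
$\norm{u}_{L^\infty_tL^4_x}^2\lsm N^{1/2}$, Lemma~\ref{lem:flux} and
\eqref{eq:split} yield
\begin{equation}\label{eq:comm}
\int_1^T|\ip{G,U_t}|\,dt\lsm N^2B_N^2
\lsm N^{2-2s}+N^{(1-s)\theta}+N^{7\theta/2-1}\log^2(2N).
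\end{equation}

Integrating \eqref{eq:identity}, and using \eqref{eq:cross}, \eqref{eq:comm} and
the first bound in \eqref{eq:base}, we find
\[
\sup_{[1,T]}\E_N\lsm N^{2-2s}+N^{(1-s)\theta}+N^{7\theta/2-1}\log^2(2N)
+N^{3\theta/4+1-s}.
\]
By \eqref{eq:theta}, all four exponents are strictly less than $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition~\ref{prop:step}, there is a dyadic $N_*$, independent of $T$, such
that for $N\ge N_*$ the hypothesis \eqref{eq:hyp} implies
$\sup_{[1,T]}\E_N\le N^\theta$.

Given $T\in(1,T_+)$, consider the set of $N$ for which
$\sup_{[1,T]}\E_N>N^\theta$. This set is finite by \eqref{eq:base}, because
$2-2s<\theta$. If it is not empty, its largest element satisfies \eqref{eq:hyp},
and so is less than $N_*$. In either case \eqref{eq:hyp} holds with $N=N_*$, and
\eqref{eq:concl} gives
\[
\norm{u}_{L^8_tL^4_x([1,T])}^8\lsm N_*^{3\theta/2}.
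\]
Letting $T\uparrow T_+$ and recalling \eqref{eq:small}, we obtain
$u\in L^8_tL^4_x([0,T_+))$. By Lemma~\ref{lem:local}, $T_+=\infty$ and $u$
scatters in $H^{1/2}$.
\end{proof}

\end{document}
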